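\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathbf d}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A moving branch point and volumes of moduli spaces]
{A moving branch point and volumes of moduli spaces of quadratic differentials on $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kontsevich's formula, first proved by Athreya, Eskin and Zorich, for the volume of every stratum of meromorphic quadratic differentials with at most simple poles on $\CP$. Moving one simple branch point around the corners of the pillowcase produces four winding numbers whose sum is zero. This gives a recursion for the volumes, which is solved by the cycle lemma.
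\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Athreya, Eskin and Zorich~\cite{AEZ} computed the Masur--Veech volumes of all strata of quadratic differentials in genus zero. Their argument rests on the Eskin--Kontsevich--Zorich formula for sums of Lyapunov exponents~\cite{EKZ}, and they asked for a more direct one. In this paper we obtain their result from the topology of ramified covers of the sphere.

\subsection{The volume formula}

\begin{theorem}[Kontsevich's formula, \cite{AEZ}]
\label{th:volume}
Let $d_1,\dots,d_k\ge -1$ be integers with sum $-4$. The stratum of quadratic differentials on $\CP$ with labelled points of orders $d_1,\dots,d_k$ has volume
\begin{equation}
\label{eq:volume}
\Vol\cQ_1(d_1,\dots,d_k)=2\pi^2\prod_{i=1}^k v(d_i),
\end{equation}
where, with $(-1)!!=0!!=1$,
$$
v(d)=\frac{d!!}{(d+1)!!}\cdot\pi^d\cdot
\begin{cases}\pi&\text{for odd }d,\\ 2&\text{for even }d.\end{cases}
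$$
\end{theorem}

We use the function $v$ only through the relations
\begin{equation}
\label{eq:v}
v(-1)=1,\qquad v(0)=2,\qquad v(d+2)=\pi^2\,\frac{d+2}{d+3}\,v(d).
\end{equation}

\subsection*{Strategy of the proof}
Let $d_1,\dots,d_n\ge-1$ be integers with sum $-6$. Call a partition $\{1,\dots,n\}=I\sqcup J$ \emph{admissible} if
$$
1\in I,\qquad 2,3\in J,\qquad \sum_{i\in I}d_i=\sum_{j\in J}d_j=-3.
$$
Write $\dd_I$ for the collection $(d_i)_{i\in I}$. The main step is the following recursion.

\begin{theorem}
\label{th:recursion}
For any integers $d_1,\dots,d_n\ge-1$ with sum $-6$,
\begin{multline}
\label{eq:recursion}
(n-3)!\,\Vol\cQ_1(d_1+2,d_2,\dots,d_n)\\
=\frac{d_1+2}{2}\sum_{I,J}(|I|-2)!\,(|J|-2)!\,
\Vol\cQ_1(\dd_I,-1)\,\Vol\cQ_1(\dd_J,-1),
\end{multline}
where the sum is over admissible partitions.
\end{theorem}

Volumes count covers of the pillowcase ramified over its four corners. We allow one more simple branch point $t$, view each cover as a rational function, and take its leading Taylor coefficient at the first labelled point. The product of these coefficients over all covers of a given degree is a continuous nonvanishing function of $t$. Hence its winding numbers around the four corners add up to zero.

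When $t$ is close to a corner, only two situations contribute to the leading order in the degree. The extra critical point may approach the first labelled point, which gives the left side of~\eqref{eq:recursion}. Or it may pinch the sphere into two spheres, which gives the right side. That~\eqref{eq:volume} solves the recursion then follows by sorting the $(n-3)!$ orderings of $d_4,\dots,d_n$ according to the moment when the partial sums first reach $-(d_1+3)$.

\begin{remark}[Normalization]
Volumes are normalized as in~\cite{AEZ}; see~\S\ref{ss:normalization}. Starting from $\Vol\cQ_1(-1^4)=2\pi^2$ and $\Vol\cQ_1(0,-1^4)=4\pi^2$, the recursion gives
$$
3!\,\Vol\cQ_1(1,-1^5)=\tfrac12\cdot3\cdot(2\pi^2)^2,\qquad
4!\,\Vol\cQ_1(2,-1^6)=4\cdot2!\cdot4\pi^2\cdot2\pi^2 .
$$
The resulting volumes $\pi^4$ and $8\pi^4/3$ are those in \cite[\S1.1]{AEZ}.
\end{remark}

\subsection{Reader's guide}
Section~\ref{s:covers} recalls the standard relation between volumes and pillowcase covers. Theorem~\ref{th:recursion} is proved in~\S\ref{s:moving} and Theorem~\ref{th:volume} in~\S\ref{s:volumes}. For completeness, Appendix~\ref{s:lattice} proves the well-known fact that volumes are computed by counting lattice points.

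We take for granted period coordinates, the description of ramified covers by their monodromy, and the continuous dependence of uniformization on parameters (stated in~\S\ref{ss:family}). The appendix also uses the usual compactness criterion in a stratum.

\subsection{Historical remarks}
The proof in~\cite{AEZ} also verifies that~\eqref{eq:volume} satisfies a quadratic recursion. That recursion comes from comparing~\cite{EKZ} with Siegel--Veech constants computed at the principal boundary of the stratum, and its verification takes a long computation with generating functions.

Nguyen~\cite{Ng} found a second proof for the case when all $d_i$ are odd. He expresses the volume as an intersection number on a blow-up of $\overline{\mathcal M}_{0,n}$ and arrives at an identity between factorials similar to our Lemma~\ref{lm:identity}. For odd orders in any genus see Chen--M\"oller--Sauvaget~\cite{CMS} and M\"oller--Prado~\cite{MP}; for recursions with more general cone angles see Sauvaget~\cite{Sa}. We know of no proof other than~\cite{AEZ} that includes zeroes of even order. The argument below makes no distinction between the two parities, and it needs no dynamics, compactification or intersection theory.

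Our tools are borrowed. Computing volumes by counting covers goes back to Eskin, Kontsevich, Masur, Okounkov and Zorich; see~\cite{EO1,EO2,Zo} and \cite[Appendix~B]{AEZ}. Nothing in~\S\ref{s:covers} is new. Vakil~\cite{Va} obtained recursions for Hurwitz numbers by letting one branch point move; see also~\cite{Zv,KLZ}. Proposition~\ref{pr:winding} is a topological form of two known facts about a class $\psi_1$ on a Hurwitz space: Ionel's comparison of cotangent classes on the source and on the target~\cite{Io}, and the genus zero topological recursion relation~\cite{Wi}. The case analysis in~\S\ref{ss:types} is of cut-and-join type~\cite{GJ}, and the cycle lemma is due to Dvoretzky and Motzkin~\cite{DM}. What we believe to be new is the recursion~\eqref{eq:recursion} and the resulting proof of Theorem~\ref{th:volume}.

\section{Volumes and pillowcase covers}
\label{s:covers}

\subsection{Coordinates and the volume element}
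\label{ss:normalization}
Let $\dd=(d_1,\dots,d_k)$, where $d_i\ge-1$ and $\sum d_i=-4$. A point of $\cQ(\dd)$ is an isomorphism class of a Riemann sphere $X$ with distinct labelled points $P_1,\dots,P_k$ and a quadratic differential $q$ with divisor $\sum d_iP_i$. Since $k\ge4$, such an object has no nontrivial automorphisms.

Number the points so that $P_k$ is a pole, and draw a simple path through $P_1,\dots,P_{k-1}$ which avoids $P_k$. The periods
$$
w_j=2\int_{P_j}^{P_{j+1}}\sqrt q,\qquad j=1,\dots,k-2,
$$
are local coordinates on $\cQ(\dd)$. Let $\mu$ be the Lebesgue measure in these coordinates. Following \cite[\S\S3.1, 4.1]{AEZ}, put
$$
\Vol\cQ_1(\dd)=2(k-2)\cdot\mu\{\area\le 1/2\}.
$$
A \emph{lattice point} is a point of $\cQ(\dd)$ where all $w_j$ lie in $\Z[i]$.

\subsection{Lattice points as covers}
The \emph{pillowcase} is the sphere $\cP=(\C/\Z[i])/\pm$ with the differential $q_0=d\zeta^2$. It has area $1/2$. Its four \emph{corners}, the images of $\frac12\Z[i]$, are the poles of $q_0$. Translations by $\frac12\Z[i]$ induce a group of four symmetries of $\cP$, acting simply transitively on the corners.

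A \emph{pillowcase cover of type $\dd$} is a holomorphic map $f:X\to\cP$ from a sphere with labelled points $P_1,\dots,P_k$ such that
\begin{enumerate}
\item[(a)] each $P_i$ lies over a corner and has local degree $d_i+2$;
\item[(b)] every other point over a corner has local degree $2$;
\item[(c)] $f$ has no further critical points.
\end{enumerate}
Covers are considered up to isomorphisms of $X$ that respect $f$ and the labels. The three conditions say exactly that the $P_i$ lie over corners and $f^*q_0$ has divisor $\sum d_iP_i$.

\begin{lemma}
\label{lm:covers}
The lattice points of $\cQ(\dd)$ are the differentials $f^*q_0$, where $f$ is a pillowcase cover of type $\dd$. A lattice point determines $f$ up to the four translations of $\cP$.
\end{lemma}

\begin{proof}
Consider the multivalued function $\zeta=\int_{P_1}\sqrt q$. Its monodromy around $P_j$ is trivial if $d_j$ is even, and is the central symmetry about the value of $\zeta$ at $P_j$ if $d_j$ is odd. At a lattice point, the values at $P_1,\dots,P_{k-1}$ obtained by continuation along one side of our path lie in $\frac12\Z[i]$. The corresponding loops generate the fundamental group of the punctured sphere, so all monodromies have the form $\zeta\mapsto\pm\zeta+\lambda$ with $\lambda\in\Z[i]$. Thus $\zeta$ defines a map $f:X\to\cP$ with $f^*q_0=q$. It sends $P_1,\dots,P_{k-1}$ to corners, and also $P_k$, since $P_k$ is a pole.

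Conversely, if $q=f^*q_0$ for a pillowcase cover $f$, then the integrals of $\sqrt q$ between labelled points lie in $\frac12\Z[i]$. Moreover, $f$ is then given by $\zeta$ plus a constant in $\frac12\Z[i]$.
\end{proof}

Let $a_N(\dd)$ be the number of lattice points of area $N/2$. By Lemma~\ref{lm:covers}, \emph{$a_N(\dd)$ is the number of pillowcase covers of type $\dd$ and degree $N$ that send one given labelled point to one given corner.} The following standard statement is proved in Appendix~\ref{s:lattice}.

\begin{lemma}
\label{lm:count}
The volume is finite, and as $M\to\infty$,
$$
\sum_{N\le M}a_N(\dd)\sim\frac{\Vol\cQ_1(\dd)}{2(k-2)}\,M^{k-2}.
$$
\end{lemma}

Integrating this against $se^{-sM}\,dM$ gives
\begin{equation}
\label{eq:laplace}
A_s(\dd):=\sum_{N\ge1}a_N(\dd)\,e^{-sN}\sim
\frac{(k-3)!}{2}\,\Vol\cQ_1(\dd)\cdot s^{-(k-2)}
\qquad\text{as }s\to0^+.
\end{equation}

\subsection{Strata without zeroes}

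\begin{lemma}
\label{lm:base}
For every $m\ge0$ we have $\Vol\cQ_1(0^m,-1^4)=2\pi^2\cdot2^m$.
\end{lemma}

\begin{proof}
A surface in $\cQ(-1^4)$ is $((\C/L)/\pm,d\zeta^2)$ for a unique lattice $L$, with $P_1$ at the origin and with one of the $3!$ labellings of the other poles. It is a lattice point of area $N/2$ exactly when $L$ is a sublattice of index $N$ in $\Z[i]$. Hence $a_N(-1^4)=6\sigma(N)$, where $\sigma(N)$ is the sum of the divisors of $N$.

The corresponding cover has $(4N-4)/2=2N-2$ unlabelled points over the corners. Labelling $m$ of them, we get
$$
a_N(0^m,-1^4)=6\sigma(N)\prod_{j=0}^{m-1}(2N-2-j).
$$
Since $\sum_{N\le M}\sigma(N)N^m\sim\frac{\pi^2}{6}\cdot\frac{M^{m+2}}{m+2}$, the claim follows from Lemma~\ref{lm:count} with $k-2=m+2$.
\end{proof}

\section{Covers with a moving branch point}
\label{s:moving}

In this section we prove Theorem~\ref{th:recursion}. Fix $d_1,\dots,d_n\ge-1$ with sum $-6$, a degree $N$ and a corner $b_0$. Put
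$$
e=d_1+2.
$$
Around the corners $b$ choose disjoint closed discs $\Delta_b=\{|x|\le1\}$, where $x$ is a holomorphic coordinate centered at $b$. Let $t_b\in\Delta_b$ be the point $x=1/2$.

\subsection{The leading coefficient}
\label{ss:family}
Let $t\in\cP$ be different from the corners. Denote by $\cF_t$ the set of isomorphism classes of holomorphic maps $f:X\to\cP$ of degree $N$, where $X$ is a sphere with labelled points $P_1,\dots,P_n$, such that (a) and (b) hold, $f(P_1)=b_0$, and
\begin{enumerate}
\item[(c$'$)] $f$ has exactly one further critical point; it is simple and lies over $t$.
\end{enumerate}
This set is finite, since a cover is determined by its monodromy. Identify $X$ with $\CP$ so that $(P_1,P_2,P_3)=(0,1,\infty)$, and define $c(f)\in\C^*$ by the expansion
$$
x(f(z))=c(f)\,z^e+O(z^{e+1})\qquad\text{at }z=0.
$$

To move the branch point, let $\phi_\theta$ be a smooth family of orientation-preserving diffeomorphisms of $\cP$ that fix the corners and are holomorphic in a fixed neighborhood of $b_0$. For $f\in\cF_t$ there is a unique homeomorphism $h_\theta$ of $\CP$ fixing $0,1,\infty$ such that
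$$
f_\theta:=\phi_\theta\circ f\circ h_\theta^{-1}
$$
is holomorphic, and $h_\theta(z)$ is continuous in $(\theta,z)$. This is the uniformization theorem with parameters~\cite{AB}, applied to the Beltrami coefficient of $\phi_\theta\circ f$.

We give $f_\theta$ the labelled points $h_\theta(P_i)$. Then $f\mapsto f_\theta$ is a bijection from $\cF_t$ to $\cF_{\phi_\theta(t)}$, whose inverse is constructed from $\phi_\theta^{-1}$. The maps $h_\theta$ are holomorphic in a fixed neighborhood of $0$, so $h'_\theta(0)$ is nonzero and continuous in $\theta$. Comparing leading coefficients in $f_\theta\circ h_\theta=\phi_\theta\circ f$ gives
\begin{equation}
\label{eq:c}
c(f_\theta)=c(f)\cdot\phi_\theta'(b_0)\cdot h_\theta'(0)^{-e}.
\end{equation}
Taking for $\phi_\theta$ a family that moves $t$ to all nearby points, we see that
$$
\Phi(t):=\prod_{f\in\cF_t}c(f)
$$
is a continuous nonvanishing function on the complement of the corners.

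\subsection{An identity for winding numbers}
Let $f\in\cF_{t_b}$. The preimage $f^{-1}(\partial\Delta_b)$ is a union of disjoint simple closed curves $\gamma$, each covering $\partial\Delta_b$ with some degree $\deg\gamma$. Call $\gamma$ \emph{separating} if it has $P_1$ on one side and both $P_2$ and $P_3$ on the other. Define the \emph{weight}
\begin{equation}
\label{eq:weight}
\omega(b,f)=[\,b=b_0\,]-e\sum_{\gamma\text{ separating}}\frac1{\deg\gamma},
\end{equation}
where a bracket equals $1$ if the condition inside holds and $0$ otherwise.

\begin{proposition}
\label{pr:winding}
The weights of all pairs $(b,f)$, where $b$ is a corner and $f\in\cF_{t_b}$, add up to zero.
\end{proposition}

\begin{proof}
The four circles $|x|=1/2$ bound a region on which $\Phi$ is continuous and nonzero, so the winding numbers of $\Phi$ along them add up to zero. We show that the winding number at $b$ equals $\sum_f\omega(b,f)$.

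Choose a smooth nonincreasing function $\chi$ on $[0,1]$, equal to $1$ on $[0,2/3]$ and to $0$ near $1$. Let $\phi_\theta(x)=\exp\big(2\pi i\theta\chi(|x|)\big)\,x$ on $\Delta_b$, and let $\phi_\theta$ be the identity elsewhere. Put $m=N!$. As $\theta$ runs over $[0,m]$, the point $\phi_\theta(t_b)$ goes $m$ times around the circle. So it suffices to show that for each $f\in\cF_{t_b}$ the path $\theta\mapsto c(f_\theta)$ is a loop with winding number $m\,\omega(b,f)$. The factor $\phi'_\theta(b_0)$ in~\eqref{eq:c} winds $m\,[\,b=b_0\,]$ times. It remains to prove that
\begin{equation}
\label{eq:claim}
\theta\mapsto h_\theta'(0)\ \text{ is a loop with winding number }
\sum_{\gamma\text{ separating}}\frac m{\deg\gamma}.
\end{equation}

The map $\phi_m$ is the $m$-th power of a Dehn twist in the annulus $2/3\le|x|\le1$; it makes an arc crossing this annulus turn right. The preimage of the annulus under $f$ consists of one annulus along each curve $\gamma$, and $\deg\gamma$ divides $m$. Hence $\phi_m\circ f=f\circ T$, where $T$ performs $m/\deg\gamma$ right Dehn twists in the annulus along each $\gamma$ and is the identity elsewhere. By uniqueness $h_m=T$. In particular $h_m'(0)=1=h_0'(0)$.

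The function $G(\theta,r)=h_\theta(r)/r$, extended by $G(\theta,0)=h'_\theta(0)$, is continuous and nonzero on the rectangle $[0,m]\times[0,1]$. It equals $1$ on the sides $\theta=0$ and $r=1$. Therefore the winding number in~\eqref{eq:claim} is minus that of the loop $r\mapsto T(r)/r$. The latter is the winding number around $0$ of the cycle $T(\alpha)-\alpha$, where $\alpha$ is the segment from a small positive number to $1$.

Orient each $\gamma$ as the boundary of its side containing $0$. An arc that leaves this side and turns right follows $-\gamma$, and an arc that enters it and turns right follows $\gamma$. So in $H_1(\C^*)$ we have
$$
[T(\alpha)-\alpha]=-\sum_{\gamma\text{ separates $0$ from $1$}}\frac m{\deg\gamma}\,[\gamma].
$$
Finally, $\gamma$ winds once around $0$ if it separates $0$ from $\infty$, and has winding number zero otherwise. This proves~\eqref{eq:claim}.
\end{proof}

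\subsection{Types of covers near a corner}
\label{ss:types}
Given a pair $(b,f)$, let $W$ be the component of $f^{-1}(\Delta_b)$ containing the critical point over $t_b$. Every other component is a disc with a single point over $b$. The boundary of such a disc is separating only if that point is $P_1$. In that case it has degree $e$, and its term cancels the bracket in~\eqref{eq:weight}. Hence
\begin{equation}
\label{eq:weight:W}
\omega(b,f)=[\,P_1\in W\,]-e\sum_{\substack{\gamma\subset\partial W\\ \gamma\text{ separating}}}\frac1{\deg\gamma}.
\end{equation}

If $W$ contains $p$ points over $b$, its Euler characteristic is $p-1$ by the Riemann--Hurwitz formula. Thus $W$ is either a disc with two points over $b$ or an annulus with one. By~\eqref{eq:weight:W}, the weight vanishes unless the pair $(b,f)$ has one of the following types.
\begin{enumerate}
\item[\textbf{I.}] $W$ is a disc, and $P_1$ is its only labelled point.
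\item[\textbf{II.}] $W$ is an annulus without labelled points, and it separates $P_1$ from $P_2$ and~$P_3$.
\item[\textbf{III.}] All points of $W$ over $b$ are labelled.
\end{enumerate}

To count these pairs we \emph{cap off} $W$. That is, we remove $W$, attach along each curve $\gamma\subset\partial W$ a disc mapped to $\Delta_b$ by $u\mapsto u^{\deg\gamma}$, and make the center of this disc a new labelled point of order $\deg\gamma-2$. If $W$ is a disc, the result is one pillowcase cover of degree $N$. If $W$ is an annulus, it is two pillowcase covers of total degree $N$.

The capped covers determine the corner $b$ and the permutation $\rho$ by which the loop $\partial\Delta_b$ acts on the sheets of $W$. To recover $f$ one must choose the transposition $\tau$ of these sheets giving the monodromy around $t_b$. The points of $W$ over $b$ are then the cycles of $\rho\tau$, and one must also say which labels they carry. In types I and II, different choices give different elements of $\cF_{t_b}$, because a labelled pillowcase cover has no nontrivial automorphisms.

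\subsubsection*{Type I}
The two points of $W$ over $b=b_0$ have local degrees $e$ and $2$. So $\partial W$ has degree $e+2$, and the weight is $1-\frac e{e+2}=\frac2{e+2}$. Capping off gives a cover of type $(d_1+2,d_2,\dots,d_n)$ with its first labelled point over $b_0$.

Conversely, start from any such cover. Here $\rho$ is a cycle of length $e+2$. Multiplication by a transposition cuts it into two blocks of cyclically consecutive sheets, and each such cut comes from exactly one transposition. Choosing $\tau$ and the position of $P_1$ therefore amounts to choosing the unlabelled block of two consecutive sheets. There are $e+2$ choices, and each makes $W$ a disc. The total weight of type I is thus
\begin{equation}
\label{eq:I}
2\,a_N(d_1+2,d_2,\dots,d_n).
\end{equation}

\subsubsection*{Type II}
The point of $W$ over $b$ has local degree $2$. So both boundary curves have degree $1$, and the weight is $-2e$. Capping off gives two covers, of types $(\dd_I,-1)$ and $(\dd_J,-1)$, where $1\in I$ and $2,3\in J$. The orders on each sphere add up to $-4$, so the partition is admissible. The first cover sends $P_1$ to $b_0$. The image of its new pole is $b$, and the second cover must send its new pole to the same corner.

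Conversely, any two such covers of total degree $N$ come from exactly one pair $(b,f)$: there are only two sheets, $\tau$ must exchange them, and this makes $W$ an annulus. The total weight of type II is thus
\begin{equation}
\label{eq:II}
-2e\sum_{I,J}\ \sum_{N'+N''=N}a_{N'}(\dd_I,-1)\,a_{N''}(\dd_J,-1).
\end{equation}

\subsubsection*{Type III}
Let $E_N$ be the total weight of this type. Each weight has absolute value at most $2e$. The number of sheets of $W$ is at most $2\max_i(d_i+2)$, so the number of pairs $(b,f)$ with given capped covers is bounded independently of $N$. Capping off gives either one cover with $n-1$ labelled points, or two covers with $k'$ and $k''$ labelled points, where $k'+k''=n+1$. Only finitely many types occur. Since $(n-1)-2=(k'-2)+(k''-2)=n-3$, formula~\eqref{eq:laplace} gives
\begin{equation}
\label{eq:III}
\sum_{N\ge1}|E_N|\exp(-sN)=O\big(s^{-(n-3)}\big)\qquad\text{as }s\to0^+.
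\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:recursion}]
By Proposition~\ref{pr:winding}, the quantities~\eqref{eq:I}, \eqref{eq:II} and $E_N$ add up to zero for every $N$. Multiply by $\frac12\exp(-sN)$, sum over $N$ and use~\eqref{eq:III}:
$$
A_s(d_1+2,d_2,\dots,d_n)=(d_1+2)\sum_{I,J}A_s(\dd_I,-1)\,A_s(\dd_J,-1)+O\big(s^{-(n-3)}\big).
$$
By~\eqref{eq:laplace}, the left side has order $s^{-(n-2)}$. So does each product on the right, because $(|I|-1)+(|J|-1)=n-2$. Comparing the leading coefficients gives~\eqref{eq:recursion}.
\end{proof}

\begin{remark}
Proposition~\ref{pr:winding} is an exact identity and can be tested in small degrees. Take $(d_1,\dots,d_6)=(-1^6)$. In type III the set $W$ is a disc containing two poles $P_i,P_j$, and each choice of $\{i,j\}$ accounts for $2a_N(0,-1^4)=24(N-1)\sigma(N)$ pairs $(b,f)$. The weight is $1$ for $\{1,2\}$ and $\{1,3\}$, it is $\frac12$ for the three other choices containing $1$, it is $-\frac12$ for $\{2,3\}$, and it is zero otherwise. Hence
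$$
a_N(1,-1^5)=108\sum_{N'+N''=N}\sigma(N')\sigma(N'')-36(N-1)\sigma(N).
$$
For $N=1,\dots,5$ this is $5!$ times $0,0,3,9,27$. These are the numbers of translation surfaces in $\mathcal H(2)$ tiled by $N$ squares, as they should be.
\end{remark}

\section{Computation of the volumes}
\label{s:volumes}

\subsection{A combinatorial identity}

\begin{lemma}
\label{lm:identity}
For any integers $d_1,\dots,d_n\ge-1$ with sum $-6$,
$$
(d_1+3)\sum_{I,J}(|I|-2)!\,(|J|-2)!=(n-3)!,
$$
where the sum is over admissible partitions.
\end{lemma}

\begin{proof}
Put $h=d_1+3>0$ and $U=\{4,\dots,n\}$. Admissible partitions correspond, via $I=\{1\}\cup K$, to subsets $K\subset U$ with $\sum_{i\in K}d_i=-h$.

Take any of the $(n-3)!$ orderings of $U$ and follow the partial sums of the $d_i$. They start at $0$, decrease by at most $1$ at each step, and end at $-6-d_1-d_2-d_3<-h$. So they take the value $-h$. Let $K$ be the set of indices used up to the first time this happens. An ordering of $U$ gives a prescribed set $K$ exactly when it consists of a \emph{good} ordering of $K$, meaning one whose proper partial sums all exceed $-h$, followed by any ordering of the other $|J|-2$ indices. It remains to show that $K$ has $h\,(|K|-1)!=h\,(|I|-2)!$ good orderings.

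This is the cycle lemma: exactly $h$ of the $r=|K|$ cyclic shifts of any ordering of $K$ are good. To see it, repeat the ordering periodically in both directions. This gives partial sums $(S_j)_{j\in\Z}$ with $S_{j+r}=S_j-h$. The shift ending at $j$ is good if and only if $S_i>S_j$ for $j-r\le i<j$, or equivalently for all $i<j$. As the walk comes from $+\infty$ and descends by unit steps, this means that $j$ is the time of its first visit to the level $S_j$. Every integer level has exactly one first visit, and adding $r$ to $j$ lowers the level by $h$. So there are $h$ such times modulo $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:volume}}
We argue by induction on the number of labelled points. If no order is positive, the stratum is $\cQ(0^m,-1^4)$ and Lemma~\ref{lm:base} gives~\eqref{eq:volume}.

Otherwise, after renumbering, write the orders as $(d_1+2,d_2,\dots,d_n)$, where all $d_i\ge-1$ and $\sum d_i=-6$. In an admissible partition both parts have at least three elements, so the strata on the right side of~\eqref{eq:recursion} have at most $n-2$ labelled points. By the induction hypothesis and $v(-1)=1$, every product of two volumes there equals $4\pi^4\prod_{i=1}^n v(d_i)$. Theorem~\ref{th:recursion}, Lemma~\ref{lm:identity} and~\eqref{eq:v} now give
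\begin{align*}
\Vol\cQ_1(d_1+2,d_2,\dots,d_n)
&=\frac{d_1+2}{2}\cdot\frac{4\pi^4}{d_1+3}\prod_{i=1}^n v(d_i)\\
&=2\pi^2\,v(d_1+2)\prod_{i=2}^n v(d_i).
\end{align*}
This is~\eqref{eq:volume}. \qed

\appendix

\section{Counting lattice points}
\label{s:lattice}

Here we prove Lemma~\ref{lm:count}. It asserts that certain Riemann sums converge, and the only thing to check is that no mass escapes to infinity. Put $D=k-2$, and let $\cL_M$ be the set of lattice points of area at most $M/2$. Saddle connections are allowed to end at any labelled point.

\subsection{Upper bounds}
A surface in $\cL_M$ is a union of horizontal cylinders bounded by saddle connections, glued according to one of finitely many patterns. Fix a pattern with $c$ cylinders. The surface is determined by the lengths of the horizontal saddle connections and by the heights and twists of the cylinders, all of which lie in $\frac12\Z$.

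The lengths obey linear equations saying that the two sides of each cylinder are equally long. The space of solutions has dimension at most $D-c$. Indeed, the lengths within this space and the $c$ twists can be varied independently, and doing so changes only the real parts of the $D$ periods. Each length is at most $M$. So there are $O(M^{D-c})$ choices of lengths, and $O(M^{D-c-1})$ if one length is prescribed. A cylinder of circumference $w$ has at most $2w$ twists and $M/w$ heights, which makes at most $2M$ choices per cylinder.

Hence $|\cL_M|=O(M^D)$. Moreover, only $O(M^{D-1})$ surfaces in $\cL_M$ have a horizontal saddle connection of a prescribed length, uniformly in that length.

\subsection{Short saddle connections}
The holonomy of a saddle connection on a surface in $\cL_M$ is $\pm\frac j2u$, where $j\ge1$ and $u\in\Z^2$ is primitive. The group $\mathrm{SL}(2,\Z)$ permutes $\cL_M$ and can make $u$ horizontal. So each pair $(j,u)$ occurs on $O(M^{D-1})$ surfaces. For given $j$ there are $O(\varepsilon^2M/j^2)$ vectors $u$ with $\frac j2|u|\le\varepsilon\sqrt M$. Summing over $j$, we find that only $O(\varepsilon^2M^D)$ surfaces in $\cL_M$ have a saddle connection shorter than $\varepsilon\sqrt M$.

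\subsection{Proof of Lemma~\ref{lm:count}}
Rescale the surfaces in $\cL_M$ by $M^{-1/2}$. They become the points of $C=\{\area\le1/2\}$ with periods in $M^{-1/2}\Z[i]$, a lattice of covolume $M^{-D}$. Let $\eta_\varepsilon:\cQ(\dd)\to[0,1]$ be continuous, equal to $1$ where all saddle connections have length at least $\varepsilon$, and equal to $0$ where some saddle connection is shorter than $\varepsilon/2$.

The surfaces in $C$ with no saddle connection shorter than $\varepsilon/2$ form a compact set (see~\cite{KMS}), and $\partial C$ has measure zero. Therefore the Riemann sums of $\eta_\varepsilon$ over $C$ converge to $\int_C\eta_\varepsilon\,d\mu$ as $M\to\infty$. By the preceding paragraph they differ from $M^{-D}|\cL_M|$ by $O(\varepsilon^2)$, uniformly in $M$. Letting $\varepsilon\to0$ gives $M^{-D}|\cL_M|\to\mu(C)$. This limit is finite because $|\cL_M|=O(M^D)$. \qed

\end{document}
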